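\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[A short proof of path-by-path uniqueness]{A short proof of path-by-path uniqueness under the Krylov--R\"ockner condition}
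\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anzeletti, L\^e and Ling proved that a differential equation with a drift in the Krylov--R\"ockner class, perturbed by a typical Brownian path, is uniquely solvable from every initial datum and generates a global, almost Lipschitz semiflow. We give a short proof of their theorem which uses no earlier result on singular equations. One energy inequality, weighted by the heat kernel, supplies both Davie's estimate and the regularity of the flow.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$, let $b:[0,\infty)\times\Rd\to\Rd$ be measurable, and let $W$ be a standard $d$-dimensional Brownian motion on a probability space $(\Omega,\mathcal F,\PP)$. Once $\omega\in\Omega$ is frozen, the stochastic differential equation (SDE) $\mathrm dY_t=b(t,Y_t)\dd t+\mathrm dW_t$ with $Y_s=x$ becomes the deterministic equation
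\begin{equation}\label{ode}
Y_t=x+\int_s^t b(r,Y_r)\dd r+W_t(\omega)-W_s(\omega).
\end{equation}
By a \emph{solution} on $[s,s']$ we mean any measurable path $Y$ with $\int_s^{s'}|b(r,Y_r)|\dd r<\infty$ for which \eqref{ode} holds at every $t\in[s,s']$.

Krylov and R\"ockner \cite{KR} proved strong existence and pathwise uniqueness for the SDE when, for every $T>0$,
\begin{equation}\label{KR}
b\in L^q([0,T];L^p(\Rd)),\qquad p,q\in(2,\infty),\qquad \frac dp+\frac2q<1 .
\end{equation}
Their theorem compares adapted solutions only. \emph{Path-by-path uniqueness}, first obtained by Davie \cite{Davie} for bounded drifts, asks that \eqref{ode} itself be uniquely solvable for almost every $\omega$. This is a strictly stronger requirement \cite{SW}. It is called \emph{uniform} when one null set serves all $(s,x)$. The SDE is \emph{strongly complete} when, almost surely, \eqref{ode} generates a continuous semiflow over $[0,\infty)$. Our purpose is to give a short proof of the following result of Anzeletti, L\^e and Ling \cite{ALL}, whose full statement is Theorem~\ref{thm.main}.

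\smallskip
\textbf{\textsc{Theorem.}} \textit{Condition \eqref{KR} implies uniform path-by-path uniqueness and strong completeness.}
\smallskip

The proof has three parts.
\begin{enumerate}
\item \emph{One moment bound.} Along a diffusion with smooth drift, we solve a linear system whose matrix is a sum of derivatives $\partial_iF_i$. One integration by parts bounds the expected solution in terms of the $L^q_tL^p_x$ norms of the drift and of the $F_i$ (Lemma~\ref{lem.energy}). The scalar case is Davie's estimate. The case of tensor powers bounds all moments of the Jacobian of the flow.
\item \emph{A linear pathwise bound.} Morrey's inequality and repeated bisection control the integral $\int f(r,W_r+\psi_r)\dd r$, for all paths $\psi$ at once, linearly in the variation of $\psi$.
\item \emph{A deterministic conclusion.} For fixed $\omega$, the Arzel\`a--Ascoli theorem produces a H\"older semiflow, and a telescoping sum identifies every solution with it.
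\end{enumerate}
Beyond basic real analysis and It\^o calculus with smooth coefficients, we quote only Morrey's inequality and Kolmogorov's continuity criterion. Both are stated where they are used.

\smallskip
\noindent\textbf{Discussion on the literature.}
Shaposhnikov \cite{Sh} simplified Davie's proof by comparing an arbitrary solution with a H\"older continuous flow, in the manner of van Kampen \cite{vK}. This method needs two inputs, the flow and Davie's estimate, and \cite{ALL} obtains them from separate theories. The flow is built from the theorem of \cite{KR}, from Girsanov's theorem and a Krylov estimate, and from the stability bound of \cite{GL}, which rests on Zvonkin's transformation and maximal parabolic regularity. Davie's estimate is derived from a Fourier multiplier theorem in mixed norms and the John--Nirenberg inequality of \cite{Le}. Two recent papers carry this strategy further. Hao and L\^e \cite{HL} allow multiplicative noise, again using maximal regularity and the theory of strong solutions. Butkovsky, L\^e and Matsuda \cite{BLM} treat fractional noise of Hurst index below $1/2$ by stochastic sewing and rough paths.

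Here Lemma~\ref{lem.energy} takes the place of all these tools, and this is the main simplification. The estimates drawn from it are known, see \cite{FF,Rez,ALL}. The idea of applying an energy inequality to a closed parabolic system for moments of first derivatives is due to Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}. Related arguments are used by Krylov \cite{Kry}, Kinzebulatov and Madou \cite{KM}, and Luo and Zhao \cite{LZ}. Those energy inequalities are designed for critical drifts and control integrals in the space variable. We take the heat kernel as the weight and absorb a supremum, as in Khasminskii's lemma \cite{Kha}. The resulting bound holds at every starting point and scales correctly in time, which is why it also contains Davie's estimate.

The other two parts shorten existing arguments. Dyadic approximation of the perturbing path, and the treatment of discontinuous drifts through small open sets, go back to \cite{Davie}; the former was developed into nonlinear Young integration in \cite{CG}. From \cite{ALL} we take two ideas: to measure $Y-W$ in total variation, and to compare the integrals of $|b|$ along two solutions. Lemma~\ref{lem.smooth} is a dyadic and linearized form of the key estimate in \cite[Section~4]{ALL}. Linearity reduces each a priori bound to a single absorption, and the restriction to dyadic intervals removes the need for a two-parameter embedding. Pathwise estimates are also used in \cite{BLM} to pass to the limit from smooth drifts. The final telescoping sum is that of \cite{vK,Sh}. Everything we need from these arguments is proved below.

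\smallskip
\noindent\textbf{Structure of paper.}
Section~\ref{sec.main} gives the precise theorem. Sections~\ref{sec.davie}, \ref{sec.path} and~\ref{sec.proof} contain the three parts of its proof. Section~\ref{sec.wider} recovers some classical results from it.

\smallskip
\noindent\textbf{Frequently used notation.}
After discarding a null set, all paths of $W$ are continuous, and hence so are all solutions of \eqref{ode}. For a fixed horizon $T>0$ we put
\[
\|f\|=\Big(\int_0^T\|f(r,\cdot)\|_{L^p(\Rd)}^q\dd r\Big)^{1/q},\qquad
\alpha=\frac12-\frac d{2p}-\frac1q\in\Big(0,\frac12\Big),\qquad \beta=\frac\alpha2 .
\]
We write $C_c^\infty$ for the smooth functions on $[0,T]\times\Rd$ with compact support; they need not vanish at times $0$ and $T$. The spatial derivatives are $\partial_1,\dots,\partial_d$, and \emph{$\partial_0$ denotes the identity operator}. Vectors carry the Euclidean norm and matrices the operator norm. The standard basis of $\Rd$ is $e_1,\dots,e_d$, and $B_R=\{x\in\Rd:|x|\le R\}$. The \emph{dyadic intervals} are $[k2^{-n}T,(k+1)2^{-n}T]$ with $n\ge0$ and $0\le k<2^n$, and their endpoints are the \emph{dyadic times}. Constants $C$ may change from line to line and may always depend on $d,p,q,T$.

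\section{Main results}\label{sec.main}

\begin{definition}
Fix $\omega$, and let $I$ be $[0,T]$ or $[0,\infty)$. A \emph{continuous semiflow} generated by \eqref{ode} over $I$ is a continuous map $(s,t,x)\mapsto X^{s,x}_t$, defined for $s\le t$ in $I$ and $x\in\Rd$, such that each path $X^{s,x}_\cdot$ solves \eqref{ode} on every $[s,t]\subset I$ and
\begin{equation}\label{flow}
X^{s,x}_t=X^{u,X^{s,x}_u}_t\qquad\text{for all } s\le u\le t \text{ in $I$ and } x\in\Rd .
\end{equation}
It is \emph{locally $\kappa$-H\"older continuous in space} if $|X^{s,x}_t-X^{s,y}_t|/|x-y|^\kappa$ stays bounded when $s\le t$ and $x\ne y$ range over bounded sets.
\end{definition}

\begin{theorem}[\cite{ALL}]\label{thm.main}
Let \eqref{KR} hold for every $T>0$. There is an event $\Omega_b\in\mathcal F$ of probability one on which both of the following are true.
\begin{enumerate}[(A)]
\item {[Strong completeness]} Equation \eqref{ode} generates a continuous semiflow $X(\omega)$ over $[0,\infty)$. For every $\kappa\in(0,1)$, this semiflow is locally $\kappa$-H\"older continuous in space.
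\item {[Uniform path-by-path uniqueness]} For all $0\le s<s'$ and $x\in\Rd$, the only solution of \eqref{ode} on $[s,s']$ is $X^{s,x}_\cdot(\omega)$.
\end{enumerate}
Moreover, $X^{s,x}_t(\omega)$ is jointly measurable in $(s,t,x,\omega)$.
\end{theorem}

\begin{remark}\label{rem.null}
The drift is an everywhere defined function, not an equivalence class, because a solution may spend positive time in a null set. For instance, given $\omega$, let $b=e_1$ on the graph of $t\mapsto W_t(\omega)+te_1$ and $b=0$ elsewhere. Then $\|b\|=0$, yet both $W_t(\omega)$ and $W_t(\omega)+te_1$ solve \eqref{ode} from $(0,0)$. For this reason the majorants in Proposition~\ref{prop.rough} must dominate at every point.
\end{remark}

\section{Davie estimates}\label{sec.davie}

Fix $T>0$ and a vector field $a\in C_c^\infty$. Let $\Phi^{s,x}_t$ be the solution of \eqref{ode} with $a$ in place of $b$. By the classical theory of ordinary differential equations, $\Phi$ is for every $\omega$ a continuous semiflow, smooth in $x$. Moreover, $\Phi^{s,x}_t$ is a measurable function of the increments of $W$ on $[s,t]$.

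\begin{proposition}\label{prop.davie}
Let $\|a\|\le L$ and $m\ge1$. There is $C=C(d,p,q,T,L,m)$ such that, for all $0\le s\le u\le t\le T$, $x\in\Rd$, $i\in\{0,\dots,d\}$ and real-valued $f\in C_c^\infty$,
\begin{align}
\Big\|\int_u^t\partial_if(r,\Phi^{s,x}_r)\dd r\Big\|_{L^m(\Omega)}&\le C\|f\|(t-u)^\alpha,\label{davie}\\
\|\nabla_x\Phi^{s,x}_t\|_{L^m(\Omega)}&\le C.\label{jacobian}
\end{align}
\end{proposition}

For $a=0$ and $i\ge1$, \eqref{davie} is Davie's estimate. The proof needs two lemmas, of which the first is just H\"older's inequality.

\begin{lemma}\label{lem.heat}
There is $\eta=\eta(d,p,q,T)>0$ with the following property. Let $0\le s<s'\le T$ and $x\in\Rd$, and let $\rho(r,\cdot)$ be the density of $x+W_r-W_s$. If $g\ge0$ and $\|g\|(s'-s)^\alpha\le\eta$, then
\[
\int_s^{s'}\!\!\int_\Rd\big[4g^2\rho+2g(\rho+|\nabla\rho|)\big]\dd y\dd r\le\frac34 .
\]
\end{lemma}

\begin{proof}
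By Gaussian scaling,
\[
\|\rho(r)\|_{L^{p/(p-2)}}\le C(r-s)^{-\frac dp},\qquad
\big\|\rho(r)+|\nabla\rho(r)|\big\|_{L^{p/(p-1)}}\le C(r-s)^{-\frac12-\frac d{2p}} .
\]
Apply H\"older's inequality in space and then in time. The time integrals converge since $\frac dp<1-\frac2q$ and $\frac12+\frac d{2p}<1-\frac1q$. We obtain the bound $C\|g\|^2(s'-s)^{2\alpha}+C\|g\|(s'-s)^\alpha$, which is at most $3/4$ when $\eta$ is small.
\end{proof}

\begin{lemma}[Energy estimate]\label{lem.energy}
Let $F_0,\dots,F_d\in C_c^\infty$ take values in the real $N\times N$ matrices, and put
\[
V=\sum_{i=0}^d\partial_iF_i,\qquad g=|a|+\sum_{i=0}^d|F_i| .
\]
Let $K^{s,x}$ solve $\frac{\mathrm d}{\mathrm dt}K^{s,x}_t=V(t,\Phi^{s,x}_t)K^{s,x}_t$ with $K^{s,x}_s=\Id$. Then, with $C=C(d,p,q,T)$,
\[
|\E K^{s,x}_t|\le2\exp\big(C\|g\|^{1/\alpha}(t-s)\big)\qquad\text{for all }0\le s\le t\le T,\ x\in\Rd .
\]
\end{lemma}

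\begin{proof}
Fix $t$ and a unit vector $e\in\R^N$, and set $U(s,x)=\E[(K^{s,x}_t)^\top e]$ for $s\le t$. The $x$-derivatives of $\Phi$ and $K$ solve linear equations with bounded coefficients, so $U$ and its spatial derivatives are bounded and continuous. We use this only qualitatively. By independence of increments, $U(s,x)=\E[(K^{s,x}_{s'})^\top U(s',\Phi^{s,x}_{s'})]$ for $s\le s'\le t$. Expanding by It\^o's formula and letting $s'-s\to0$ gives the Feynman--Kac equation
\[
\partial_sU+\tfrac12\Delta U+(a\cdot\nabla)U+V^\top U=0,\qquad U(t,\cdot)=e .
\]
With $|\nabla U|^2=\sum_{i=1}^d|\partial_iU|^2$, it follows that
\[
-\big(\partial_s+\tfrac12\Delta\big)|U|^2=-|\nabla U|^2+2\langle(a\cdot\nabla)U,U\rangle+2\langle VU,U\rangle=:G .
\]
Take $s<s'\le t$ with $\|g\|(s'-s)^\alpha\le\eta$, and let $\rho$ be as in Lemma~\ref{lem.heat}. It\^o's formula for $|U|^2$ along the Brownian motion $x+W_r-W_s$ yields
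\begin{equation}\label{ito}
|U(s,x)|^2\le\|U(s',\cdot)\|_\infty^2+\int_s^{s'}\!\!\int_\Rd G\rho\dd y\dd r .
\end{equation}
For $i\ge1$ and fixed $r$, we move the derivative off $F_i$:
\[
\int\langle(\partial_iF_i)U,U\rangle\rho\dd y
=-\int\big(\langle F_i\partial_iU,U\rangle+\langle F_iU,\partial_iU\rangle\big)\rho\dd y-\int\langle F_iU,U\rangle\partial_i\rho\dd y .
\]
Using this and then completing the square, we get
\begin{align*}
\int G\rho\dd y&\le\int\Big[\big(-|\nabla U|^2+4g|U||\nabla U|\big)\rho+2g|U|^2(\rho+|\nabla\rho|)\Big]\dd y\\
&\le\int|U|^2\big[4g^2\rho+2g(\rho+|\nabla\rho|)\big]\dd y .
\end{align*}
Let $M<\infty$ be the supremum of $|U|$ on $[s,s']\times\Rd$. By \eqref{ito} and Lemma~\ref{lem.heat},
\[
|U(s,x)|^2\le\|U(s',\cdot)\|_\infty^2+\tfrac34M^2 .
\]
The same bound holds when $(s,x)$ is replaced by any point of $[s,s']\times\Rd$. Hence $M\le2\|U(s',\cdot)\|_\infty$.

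An arbitrary interval $[s,t]$ splits into $n\le1+(\|g\|/\eta)^{1/\alpha}(t-s)$ intervals of this kind. Therefore $|U(s,x)|\le2^n$, and we take the supremum over $e$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop.davie}}]
For \eqref{davie}, conditioning on $\Phi^{s,x}_u$ reduces us to $u=s$. We may assume $s<t$ and, by homogeneity, $\|f\|(t-s)^\alpha=1$. Call the integral $Z$. Apply Lemma~\ref{lem.energy} with $N=1$, $F_i=\pm f$, and $F_j=0$ for $j\ne i$. Then $K^{s,x}_t=\exp(\pm Z)$ and $\|g\|(t-s)^\alpha\le LT^\alpha+1$. Thus $\E\exp|Z|\le C$, which gives \eqref{davie}.

For \eqref{jacobian}, we may assume that $m$ is an even integer. The Jacobian satisfies $\frac{\mathrm d}{\mathrm dt}\nabla_x\Phi=\nabla a(t,\Phi)\nabla_x\Phi$, where $\nabla a=\sum_{i=1}^d\partial_i(ae_i^\top)$. By the product rule, the Kronecker power $K=(\nabla_x\Phi)^{\otimes m}$ solves the system in Lemma~\ref{lem.energy} with $N=d^m$, $F_0=0$ and
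\[
F_i=\sum_{k=1}^m\Id^{\otimes(k-1)}\otimes(ae_i^\top)\otimes\Id^{\otimes(m-k)},\qquad 1\le i\le d .
\]
Here $g\le(1+md)|a|$, so $|\E K^{s,x}_t|\le C$. The $m$-th power of each entry of $\nabla_x\Phi$ is an entry of $K$, and \eqref{jacobian} follows.
\end{proof}

\section{Path-by-path estimates}\label{sec.path}

Let $\cV_R$ be the set of continuous paths $\psi:[0,T]\to B_R$ of finite variation. A path given only on a closed subinterval is extended by constants, and a point of $B_R$ is identified with a constant path. For an interval $I\subset[0,T]$ of length $|I|$, put
\[
A^f_I(\psi)=\int_If(r,W_r+\psi_r)\dd r,\qquad \ell_I(\psi)=|I|+[\psi]_{\mathrm{var};I},\qquad \ell(\psi)=\ell_{[0,T]}(\psi),
\]
where $[\psi]_{\mathrm{var};I}$ is the total variation of $\psi$ on $I$. The quantity $\ell_I(\psi)$ is additive in $I$.

\begin{lemma}\label{lem.smooth}
Let $R>0$, and let $f\in C_c^\infty$ take values in $\R$ or $\Rd$. There is a random variable $\Xi_R(f)\ge0$ with $\E\,\Xi_R(f)\le C(d,p,q,T,R)\|f\|$ such that, for every $\omega$, every $\psi\in\cV_R$ and every dyadic interval $I=[u,v]$,
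\begin{align}
|A^f_I(\psi)-A^f_I(\psi_u)|&\le\Xi_R(f)\,|I|^\beta\ell_I(\psi),\label{local}\\
|A^f_{[0,T]}(\psi)|&\le\Xi_R(f)\,\ell(\psi).\label{global}
\end{align}
\end{lemma}

\begin{proof}
Write $A_I=A^f_I$. Let $m=(d+2)/\beta$, and define $\xi\ge0$ by
\[
\xi^m=\sum_{I\text{ dyadic}}|I|^{2-\alpha m}\sum_{i=0}^d\int_{B_R}|\partial_iA_I(x)|^m\dd x .
\]
By \eqref{davie} with $a=0$ and $s=0$, we have $\E\xi^m\le C\|f\|^m\sum_I|I|^2\le C\|f\|^m$.

Morrey's inequality \cite[Section~5.6.2]{Evans} states that, for $m>d$, the supremum and the $(1-d/m)$-H\"older seminorm of a smooth function on $B_R$ are at most $C(d,m,R)$ times its $W^{1,m}(B_R)$ norm. So for all $x,y\in B_R$ and all dyadic $I$ we have $|A_{[0,T]}(x)|\le C\xi$ and
\begin{equation}\label{morrey}
|A_I(x)-A_I(y)|\le C\xi|I|^{\alpha-2/m}|x-y|^{1-d/m}\le C\xi|I|^\beta\big(|I|+|x-y|\big).
\end{equation}
The last step uses $|x-y|^{1-d/m}\le|I|^{-d/m}(|I|+|x-y|)$.

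Cut $I=[u,v]$ into $2^k$ equal intervals $J$, and let $S_k=\sum_JA_J(\psi_{\min J})$. Then $S_0=A_I(\psi_u)$, and $S_k\to A_I(\psi)$ because $f$ and $\psi$ are continuous. Passing from $S_k$ to $S_{k+1}$ changes the argument only on the right half $J'$ of each $J$. By \eqref{morrey},
\[
|S_{k+1}-S_k|\le\sum_J|A_{J'}(\psi_{\min J'})-A_{J'}(\psi_{\min J})|\le C\xi\,2^{-k\beta}|I|^\beta\ell_I(\psi).
\]
Summing over $k$ gives \eqref{local} with $\Xi_R(f)=C\xi$. After enlarging $C$, we get \eqref{global} from \eqref{local}, since $|A_{[0,T]}(\psi_0)|\le C\xi$ and $\ell(\psi)\ge T$.
\end{proof}

We now pass to arbitrary measurable functions.

\begin{proposition}\label{prop.rough}
Let $f$ be a measurable function on $[0,T]\times\Rd$ with values in $\R$ or $\Rd$, and let $f_n\in C_c^\infty$ satisfy $\|f-f_n\|\le2^{-n}$. On an event of probability one, for every $R\in\N$ there are finite numbers $\Xi$ and $\varepsilon_n\to0$ such that, for all $\psi\in\cV_R$, all $n$ and all dyadic intervals $I=[u,v]$,
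\begin{align}
\int_0^T|f-f_n|(r,W_r+\psi_r)\dd r&\le\varepsilon_n\,\ell(\psi),\label{approx}\\
|A^f_I(\psi)-A^f_I(\psi_u)|&\le\Xi\,|I|^\beta\ell_I(\psi).\label{rough}
\end{align}
In particular, $r\mapsto f(r,W_r+\psi_r)$ is integrable.
\end{proposition}

\begin{proof}
It is enough to treat one $R$. We majorize $|f-f_n|$ as in the Vitali--Carath\'eodory theorem. Being nonnegative and measurable, this function can be written at every point as $\sum_jc_j\1_{E_j}$, with $c_j>0$ and bounded measurable sets $E_j$. By outer regularity and dominated convergence, there are bounded sets $O_j\supset E_j$, open in $[0,T]\times\Rd$, with $\sum_jc_j\|\1_{O_j\setminus E_j}\|\le2^{-n}$. The function $g_n=\sum_jc_j\1_{O_j}$ then satisfies
\[
g_n\ge|f-f_n|\ \text{ everywhere},\qquad\|g_n\|\le2^{1-n}.
\]
Each $\1_{O_j}$ is an increasing pointwise limit of nonnegative functions in $C_c^\infty$. Hence so is $g_n$, say $g_{n,k}\uparrow g_n$. Put
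\[
\varepsilon_n=\liminf_k\Xi_R(g_{n,k}),\qquad\Xi=\liminf_n\Xi_R(f_n).
\]
Fatou's lemma gives $\E\varepsilon_n\le C2^{-n}$ and $\E\,\Xi\le C\|f\|$. So the event $\{\Xi+\sum_n\varepsilon_n<\infty\}$ has probability one. On it, \eqref{global} and monotone convergence give
\[
\int_0^Tg_n(r,W_r+\psi_r)\dd r\le\varepsilon_n\ell(\psi)\qquad\text{for all }\psi\in\cV_R .
\]
These bounds are summable in $n$, so $f(r,W_r+\psi_r)=\lim_nf_n(r,W_r+\psi_r)$ for almost every $r$. This function of $r$ is thus measurable even if $f$ is only Lebesgue measurable, and \eqref{approx} holds. Finally, \eqref{approx} applies to $\psi$ and to the constant path $\psi_u$, so \eqref{local} for $f_n$ gives \eqref{rough} in the limit.
\end{proof}

\section{Proof of main results}\label{sec.proof}

We first show that smooth approximations of the flow are equicontinuous along a random subsequence. We then fix $\omega$, show that their limit points solve \eqref{ode}, and show that there are no other solutions.

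Choose $b_n\in C_c^\infty$ with $\|b-b_n\|\le2^{-n}$. Let $X^n(s,t,x)$ be the flow $\Phi^{s,x}_t$ of the drift $a=b_n$, extended by $X^n(s,t,x)=x$ for $t<s$. For $z=(s,t,x)$, $z'=(s',t',x')$ and integers $j\ge2$, put
\[
\delta(z,z')=|s-s'|^\alpha+|t-t'|^\alpha+|x-x'|,\qquad Q_j=[0,T]^2\times[-j,j]^d .
\]

\begin{lemma}\label{lem.holder}
There are constants $C_j$ and random variables $H_n\ge0$ with $\E H_n\le1$ such that
\begin{equation}\label{holder}
|X^n(z)-X^n(z')|\le C_jH_n\,\delta(z,z')^{1-1/j}\qquad\text{for all }n,\ j\ge2\text{ and }z,z'\in Q_j .
\end{equation}
\end{lemma}

\begin{proof}
We claim that for every $m\ge1$, uniformly in $n$,
\begin{equation}\label{increments}
\|X^n(z)-X^n(z')\|_{L^m(\Omega)}\le C(m)\,\delta(z,z').
\end{equation}
Increments in $x$ are bounded by \eqref{jacobian}. Increments in $t$ are bounded by \eqref{davie}, with $i=0$ and $f$ a component of $b_n$, together with $\|W_t-W_{t'}\|_{L^m(\Omega)}\le C|t-t'|^\alpha$. For $s<s'\le t$, the point $y=X^n(s,s',x)$ is independent of the map $X^n(s',t,\cdot)$, and $X^n(s,t,x)=X^n(s',t,y)$. Hence the two previous bounds give
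\[
\|X^n(s,t,x)-X^n(s',t,x)\|_{L^m(\Omega)}\le C\|y-x\|_{L^m(\Omega)}\le C(s'-s)^\alpha .
\]
For $s<s'$ and $t<s'$, the same difference equals $X^n(s,t\vee s,x)-X^n(s,s,x)$, which is a time increment over at most $s'-s$. This proves \eqref{increments}.

Kolmogorov's criterion, in its anisotropic form \cite[Section~1.4]{Kunita}, \cite[Appendix~C]{Kho}, states the following. If a continuous random field satisfies \eqref{increments} on a box for every $m$, and $\kappa\in(0,1)$, then the expectation of its $\kappa$-H\"older seminorm with respect to $\delta$ is bounded in terms of the box, $\alpha$, $\kappa$ and the constants $C(m)$ only. So the seminorm $H_{n,j}$ of $X^n$ on $Q_j$ with $\kappa=1-1/j$ satisfies $\sup_n\E H_{n,j}\le2^{-j}C_j$ for some $C_j\in(0,\infty)$. Take $H_n=\sum_{j\ge2}H_{n,j}/C_j$.
\end{proof}

\begin{definition}
Let $\Omega_{b,T}$ be the intersection of $\{\liminf_nH_n<\infty\}$ with the events of Proposition~\ref{prop.rough} for $f=b$, approximated by $b_n$, and for $f=|b|$, approximated by any admissible sequence.
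\end{definition}

By Fatou's lemma, $\PP(\Omega_{b,T})=1$. In the next two propositions $\omega\in\Omega_{b,T}$ is fixed, and constants may depend on it.

\begin{proposition}[H\"older semiflow]\label{prop.exist}
Every subsequence along which $H_n$ is bounded has a further subsequence along which $X^n$ converges locally uniformly. The limit is a continuous semiflow generated by \eqref{ode} over $[0,T]$, and it is locally $\kappa$-H\"older continuous in space for every $\kappa\in(0,1)$.
\end{proposition}

\begin{proof}
By \eqref{holder} and $X^n(s,s,x)=x$, the Arzel\`a--Ascoli theorem gives a subsequence with a locally uniform limit $X$. From now on $n$ runs through this subsequence. The H\"older bounds and the identity \eqref{flow} pass to the limit, so only the equation needs checking.

Fix $(s,x)$. On $[s,T]$, the paths $\psi^n=X^n(s,\cdot,x)-W$ converge uniformly to $\psi=X^{s,x}_\cdot-W$. They lie in a common $\cV_R$ with $R\in\N$, and they satisfy
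\begin{equation}\label{psin}
\psi^n_t=x-W_s+\int_s^tb_n(r,W_r+\psi^n_r)\dd r .
\end{equation}
Take $\varepsilon_n$ from \eqref{approx} for $f=b$, and fix $k$ such that $\varepsilon_n\le1/4$ for all indices $n\ge k$. Since $|b_n|\le|b_k|+|b-b_k|+|b-b_n|$, we have for $n\ge k$
\[
\ell(\psi^n)\le T+T\|b_k\|_\infty+\tfrac12\ell(\psi^n).
\]
Thus $\ell(\psi^n)\le\Lambda:=2T(1+\|b_k\|_\infty)$, and $\ell(\psi)\le\Lambda$ by lower semicontinuity of the variation. In particular $\psi\in\cV_R$, so $b(r,W_r+\psi_r)$ is integrable. For every $j$, three applications of \eqref{approx} give
\[
\int_0^T|b_n(r,W_r+\psi^n_r)-b(r,W_r+\psi_r)|\dd r\le(\varepsilon_n+2\varepsilon_j)\Lambda+T\|\nabla b_j\|_\infty\|\psi^n-\psi\|_\infty .
\]
Letting $n\to\infty$ and then $j\to\infty$ shows that the left side tends to zero. Passing to the limit in \eqref{psin}, we find that $X^{s,x}_\cdot$ solves \eqref{ode}.
\end{proof}

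\begin{proposition}[Uniqueness]\label{prop.unique}
Let $X$ be a semiflow given by Proposition~\ref{prop.exist}, and let $Y$ solve \eqref{ode} on an interval $[S,S']\subset[0,T]$ with $S<S'$. Then $Y_t=X^{s,Y_s}_t$ for all $S\le s\le t\le S'$.
\end{proposition}

\begin{proof}
By continuity, we may assume that $s<t$ are dyadic times. Choose $R\in\N$ such that $B_R$ contains $X^{u,Y_u}_r$ and $X^{u,Y_u}_r-W_r$ whenever $S\le u\le r\le S'$. Taking $r=u$, we see that $Y$ stays in $B_R$ and that $\psi=Y-W$ belongs to $\cV_R$. Let $\Xi$ be such that \eqref{rough} holds for both $f=b$ and $f=|b|$.

Partition $[s,t]$ into dyadic intervals of a common length $h$ with $\Xi h^\beta\le1/2$. On one such interval $I=[u,v]$, put $\varphi=X^{u,Y_u}_\cdot-W\in\cV_R$. Since $\varphi_u=\psi_u$, applying \eqref{rough} to both paths gives
\begin{equation}\label{compare}
|A^f_I(\varphi)-A^f_I(\psi)|\le\Xi h^\beta\big(\ell_I(\varphi)+\ell_I(\psi)\big),\qquad f\in\{b,|b|\}.
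\end{equation}
Both paths come from solutions, so $\ell_I(\varphi)=h+A^{|b|}_I(\varphi)$ and $\ell_I(\psi)=h+A^{|b|}_I(\psi)$. Hence \eqref{compare} with $f=|b|$ gives $\ell_I(\varphi)\le3\ell_I(\psi)$. Then \eqref{compare} with $f=b$ gives
\[
|X^{u,Y_u}_v-Y_v|\le4\,\Xi h^\beta\ell_I(\psi).
\]
Pick $\kappa\in(0,1)$ with $\kappa(1+\beta)>1$. We use, in turn, a telescoping sum, the identity \eqref{flow} with the H\"older continuity of $X$ on $B_R$, and the inequality $\ell_I(\psi)\ge h$:
\begin{align*}
|Y_t-X^{s,Y_s}_t|&\le\sum_{I=[u,v]}|X^{v,Y_v}_t-X^{u,Y_u}_t|\le C\sum_{I=[u,v]}|Y_v-X^{u,Y_u}_v|^\kappa\\
&\le Ch^{\kappa\beta}\sum_I\ell_I(\psi)^\kappa\le Ch^{\kappa(1+\beta)-1}\ell(\psi).
\end{align*}
The constant does not depend on $h$, and we let $h\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm.main}}]
\textit{Step 1. Finite horizon.} For $\omega\in\Omega_{b,T}$, the sequence $H_n(\omega)$ has a bounded subsequence. So Propositions~\ref{prop.exist} and~\ref{prop.unique} give (A) and (B) over $[0,T]$.

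\textit{Step 2. Measurability.} By uniqueness, all the limits in Proposition~\ref{prop.exist} coincide. Thus, for $\omega\in\Omega_{b,T}$,
\begin{equation}\label{conv}
X^n(\omega)\to X(\omega)\quad\text{along every subsequence on which $H_n(\omega)$ is bounded.}
\end{equation}
Let $n_k(\omega)$ be the $k$-th index $n$ with $H_n\le1+\liminf_jH_j$. Each $n_k$ is measurable, so $X=\lim_kX^{n_k}$ is jointly measurable.

\textit{Step 3. All times.} Let $\Omega_b=\bigcap_{T\in\N}\Omega_{b,T}$. On this event the semiflows for different horizons are consistent, again by uniqueness. Together they define a semiflow over $[0,\infty)$ which satisfies (A) and (B). Outside $\Omega_b$ we set $X^{s,x}_t=x$.
\end{proof}

\section{Wider implications}\label{sec.wider}

Since the proof assumed nothing about singular SDEs, the following known results become corollaries of it.

\subsection{Strong solutions}
By \eqref{conv}, $|X^n(s,t,x)-X^{s,x}_t|\1_{\{H_n\le L\}}\to0$ almost surely for each $L>0$, while $\PP(H_n>L)\le1/L$. Hence $X^n(s,t,x)\to X^{s,x}_t$ in probability, and $X^{s,x}$ is adapted to the completed filtration of $W$. With (B), this gives the strong existence and pathwise uniqueness of \cite{KR} under \eqref{KR}.

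\subsection{Inverse flow}
Reversing time on $[0,T]$ turns \eqref{ode} into an equation of the same form, with drift $-b(T-t,x)$ and Brownian motion $W_{T-t}-W_T$. Apply Theorem~\ref{thm.main} in both directions. Almost surely, every map $x\mapsto X^{s,x}_t$ with $s\le t\le T$ is then a homeomorphism of $\Rd$, whose inverse is given by the reversed semiflow; compare \cite{FF,ALL}.

\subsection{Bounded drifts}
If $b$ is bounded and measurable, then $b\1_{B_R}$ satisfies \eqref{KR} for every $R\in\N$. For either drift, a solution on $[s,T]$ started at $x$ is bounded by $|x|+T\sup|b|+2\sup_{[0,T]}|W|$. Once $R$ exceeds this number, the two equations have the same solutions from $(s,x)$. Theorem~\ref{thm.main} therefore holds for $b$, which gives Davie's theorem \cite{Davie} with one null set for all initial data.

\end{document}
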